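\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{\bf States of Low Null Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The averaged null energy condition can fail in curved spacetimes. Yurtsever proposed in 1995 that the null energy integrated along a complete null geodesic still has a state independent lower bound, in particular in static wormholes. We disprove this for the minimally coupled scalar field in four dimensions, on achronal geodesics. The method is the minimization that defines States of Low Energy, with a null geodesic in place of the time axis. For any mass, the integral can be lowered without limit whenever the causal complement of the geodesic opens up quadratically, as it does for the radial rays of static spherical wormholes. For a massless field in an asymptotically flat spacetime, the same is true on {\it every} achronal geodesic from null infinity that meets tidal curvature. In a soluble wormhole model, arbitrarily large violations occur on all rays of a light front at once.
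\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Most global theorems of general relativity need a positivity assumption on the matter. Quantum fields obey no pointwise condition of this kind \cite{EGJ}. The customary substitute is the averaged null energy condition (ANEC),
\begin{equation}\label{anec}
\int_\gamma \! d\lambda\, \langle T_{ab}\rangle k^a k^b \geq 0\,,
\end{equation}
for complete null geodesics $\gamma$ with affine parameter $\lambda$ and tangent $k$. For topological censorship and for the exclusion of time machines one needs (\ref{anec}) only on achronal geodesics \cite{FSW,GO}. Reviews can be found in \cite{KS,Fliss}.

The ANEC holds in Minkowski space \cite{Kl,FLPW,HKT}. For the minimally coupled scalar field it has also been established, under assumptions on the states, in two dimensions and on bifurcate Killing horizons \cite{WY}, on achronal geodesics with a flat neighborhood \cite{FOP}, and to first order in the curvature on backgrounds obeying the null convergence condition \cite{KO}. A scaling argument shows that it cannot hold on all four dimensional backgrounds \cite{WY,Visser}. The violation obtained in that way is a fixed geometric quantity. This led Yurtsever \cite{Yu} to propose a {\it generalized ANEC},
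\begin{equation}\label{ganec}
\inf_{\rm states}\, \int_\gamma \! d\lambda\, \langle T_{ab}\rangle k^a k^b > -\infty\,,
\end{equation}
for asymptotically well-behaved spacetimes. He argued that (\ref{ganec}) would rule out macroscopic static wormholes, and left its validity in these spacetimes open.

The closest earlier result is due to Urban and Olum \cite{UO}. They found arbitrarily large violations for the conformally coupled field in conformally flat spacetimes. A conformal transformation there turns (\ref{anec}) into a weighted null average in Minkowski space, and such averages need not be bounded below \cite{FR}. Holographic examples for conformal field theories appear in \cite{IMM}. These arguments rest on conformal symmetry. We know of no earlier proof or disproof of (\ref{ganec}) on curved achronal geodesics for minimal coupling, or in a wormhole.

Our starting point is the treatment by Banerjee and Niedermaier \cite{BN} of Olbermann's States of Low Energy (SLE) \cite{Olb}. There the time averaged energy of each cosmological mode is minimized, either over Bogoliubov transformations of a fiducial solution or over initial data. In the second form the coefficients are averages built from the commutator function. We apply both forms to the null energy of a single mode, averaged along $\gamma$. Any Hadamard state supplies such modes, so no symmetry is required. For the minimally coupled field and an arbitrary Hadamard reference state we obtain:
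\begin{itemize}
\item[(a)] If the causal complement of $\gamma$ opens up quadratically at some point, the null energy can be lowered without limit on an interval of $\gamma$, while it is raised {\it nowhere} on $\gamma$. This holds for any mass and needs no asymptotic assumption.
\item[(b)] The hypothesis of (a) is met by the radial rays of static spherical wormholes. It is also met by every achronal geodesic with two endpoints at conformal infinity, unless these are conjugate in both transverse directions.
\item[(c)] For the massless field, the ANEC integral can be lowered without limit on every complete achronal null geodesic that issues from a smooth null infinity and meets tidal curvature.
\end{itemize}
For reference states with a finite ANEC integral, these results contradict (\ref{ganec}). We exhibit such states in two cases:
\begin{itemize}
\item[(d)] For the massless field, (\ref{ganec}) fails in arbitrarily weak, compactly supported perturbations of Minkowski space.
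\item[(e)] For the massive field, (\ref{ganec}) fails in every ultrastatic spherical wormhole with flat ends. The states are pure and spherically symmetric, their ANEC integrals converge absolutely, and the violation occurs on an entire light front.
\end{itemize}

Meeting tidal curvature is the generic condition of the singularity theorems, and it fails in all the four dimensional positive results quoted above. Result (c) shows that this restriction is unavoidable. Throughout, the background is held fixed, as in (\ref{ganec}). The conjecture of Graham and Olum \cite{GO} concerns self-consistent solutions of the semiclassical Einstein equation and is not decided here.

Section \ref{sec2} adapts the SLE minimization to null averages. Results (a) and (b) are proved in Section \ref{sec3}, and (c) and (d) in Section \ref{sec4}. Section \ref{sec5} treats the wormhole model.

\section{The SLE minimization along a null geodesic}\label{sec2}

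After fixing the setting, we show that one mode can be removed from any Hadamard two-point function and replaced by a Bogoliubov transform of itself. The resulting change of the null energy is a quadratic expression of the SLE type.

\subsection{Hadamard states and null energy}\label{sec2.1}

Let $(M,g)$ be a smooth, four dimensional, globally hyperbolic spacetime of signature $(-,+,+,+)$. The field is real and obeys $(-\Box+m^2)\phi=0$, $m\geq 0$. A state enters only through its two-point function $W$. This is a distributional bisolution of positive type with symmetric real part and imaginary part $\Delta/2$. Here $\Delta$ is the commutator function, which vanishes at causally unrelated points. Conversely, every such distribution is the two-point function of a quasifree state.

We use the following standard properties of Hadamard two-point functions \cite{KW,Rad}. Any two of them differ by a smooth function. Their wave front set consists of pairs of nonzero null covectors. In a small causally convex neighborhood of any point,
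\begin{equation}\label{had}
W=\frac{U}{8\pi^2\sigma_+}+V\log\sigma_+ +Z\,,\qquad
\sigma_+(x,x')=\sigma(x,x')+i0\,\big(t(x)-t(x')\big)\,.
\end{equation}
Here $\sigma$ is half the signed squared geodesic distance, $t$ is a time function, and $U,V,Z$ are smooth. The coefficient $U$ is the square root of the van Vleck determinant. It is symmetric, with $U(x,x)=1$.
\medskip

{\bf Null energy.} Let $\gamma:\R\to M$ be a complete, future directed null geodesic with tangent $k$. A dot denotes $d/d\lambda$ along $\gamma$. We write $\cE_W(\lambda)$ for the renormalized $\langle T_{ab}\rangle k^ak^b$ at $\gamma(\lambda)$, in any locally covariant scheme. For minimal coupling,
\begin{equation}\label{diff}
\cE_{W'}(\lambda)-\cE_W(\lambda)=
\partial_\lambda\partial_{\lambda'}(W'-W)\big(\gamma(\lambda),\gamma(\lambda')\big)\Big|_{\lambda'=\lambda}\,.
\end{equation}
To make a violation as strong a statement as possible we define the ANEC integral by
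\begin{equation}
\cA[W]:=\limsup_{\lambda_\pm\to\pm\infty}\int_{\lambda_-}^{\lambda_+}\!d\lambda\,\cE_W(\lambda)\,.
\end{equation}
We say that {\it the null energy on $\gamma$ is unbounded} if for every Hadamard $W$ and every $L>0$ there are a Hadamard $W'$ and an integrable function $e$ with
\begin{equation}\label{unb}
\cE_{W'}-\cE_W\leq e\,,\qquad \int_\R\! d\lambda\, e(\lambda)\leq -L\,.
\end{equation}
Then $\cA[W']\leq\cA[W]-L$. Thus (\ref{ganec}) fails as soon as one Hadamard state has $\cA[W]<+\infty$.
\medskip

{\bf Tidal curvature.} Let $e_1,e_2$ be parallel orthonormal vectors along $\gamma$, orthogonal to $k$. The transverse Jacobi equation reads $\ddot J+\cR J=0$, with the symmetric $2\times2$ {\it tidal matrix} $\cR_{AB}=g(R(e_A,k)k,e_B)$. The generic condition states that $\cR\not\equiv0$. The letter $c$ will denote positive constants that may change from line to line.

\subsection{Minimization over Bogoliubov parameters}\label{sec2.2}

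Call a smooth complex solution $S$ a {\it mode of $W$} if $W-S\otimes S^*$ is of positive type.

\begin{lemma}\label{replace}
Let $S$ be a mode of a Hadamard two-point function $W$, and let $T=\alpha S+\beta S^*$ with $|\alpha|^2-|\beta|^2=1$. Then
\begin{equation}
W':=W-S\otimes S^*+T\otimes T^*
\end{equation}
is a Hadamard two-point function, and $\cE_{W'}-\cE_W=|\dot T|^2-|\dot S|^2$.
\end{lemma}

\begin{proof}
$W'$ is a sum of two bisolutions of positive type. The difference
\[
W'-W=|\beta|^2(S\otimes S^*+S^*\otimes S)+2\,{\rm Re}\,(\alpha\beta^*\,S\otimes S)
\]
is smooth, real and symmetric. Hence the commutator and the Hadamard property are preserved. The last assertion is (\ref{diff}).
\end{proof}

If $\dot S\in L^2(\R)$, set $c_1=\int d\lambda\,|\dot S|^2$ and $c_2=\int d\lambda\,\dot S^2$. Then
\[
\int d\lambda\,|\dot T|^2=(1+2|\beta|^2)\,c_1+2\,{\rm Re}\,(\alpha\beta^*c_2)\,.
\]
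This is the functional minimized in \cite{Olb} and \cite[Section 2.2]{BN}. Choosing the phase so that the last term is negative, and then varying $|\beta|$, gives
\begin{equation}\label{sle}
\inf_{\alpha,\beta}\int\! d\lambda\,\big(\cE_{W'}-\cE_W\big)=\sqrt{c_1^2-|c_2|^2}-c_1\,.
\end{equation}

\subsection{Minimization over initial data}\label{sec2.3}

In a general spacetime nothing is known about $\dot S$ far out on $\gamma$. The second parameterization of \cite{BN} is then more useful, because it isolates the state independent part of the mode.

Let $f$ be a real, smooth, compactly supported density, either on $M$ or on a spacelike hypersurface. Its wave front set contains no null covector. Hence $W(\cdot,f)$ is a smooth solution, and $W(f,f)$ is defined and nonnegative. Write
\begin{equation}\label{auN}
W(\cdot,f)=a+\frac i2\,u\,,\qquad N:=W(f,f)\,,
\end{equation}
with $a,u$ real. The function $u=\Delta(\cdot,f)$ does not depend on the state, and it vanishes outside $J^+(\supp f)\cup J^-(\supp f)$.

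\begin{lemma}\label{data}
Suppose $W(\cdot,f)\not\equiv0$. Then $N>0$, and for all $z>0$, $w\in\R$ there is a Hadamard $W'$ with
\begin{equation}\label{master}
N\,(\cE_{W'}-\cE_W)=-(1-z^2)\,\dot a^2+2zw\,\dot a\,\dot u+\Big(w^2+\frac{1-z^2}{4z^2}\Big)\dot u^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality $|W(\psi^*,f)|^2\leq N\,W(\psi^*,\psi)$ shows that $N>0$ and that $S=N^{-1/2}W(\cdot,f)$ is a mode of $W$. The solution
\[
T=N^{-1/2}\Big[z\,a+\Big(w+\frac{i}{2z}\Big)u\Big]
\]
equals $\alpha S+\beta S^*$ with $\alpha=\frac12(z+z^{-1})-iw$ and $\beta=\frac12(z-z^{-1})+iw$. These satisfy $|\alpha|^2-|\beta|^2=1$, so Lemma \ref{replace} applies.
\end{proof}

The variance $N$ of a thin source is controlled as follows.

\begin{lemma}\label{var}
Let $(v,y)\in\R\times\R^2$ be coordinates near a point of a spacelike hypersurface. Fix a smooth density of compact support in $\R^3$, and let $f$ be its push-forward under $(v,y)\mapsto(\eps_1v,\eps_2y)$. For small $\eps_1\leq\eps_2$,
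\begin{equation}
N\leq c\,\eps_2^{-2}\log(1/\eps_1)\,.
\end{equation}
The constant is uniform over compact smooth families of such coordinate patches.
\end{lemma}

\begin{proof}
By (\ref{had}), the restriction of $W$ to the hypersurface is a locally integrable function bounded by $c\,|x-x'|^{-2}$. The density of $f$ is at most $c/(\eps_1\eps_2^2)$, and its total variation is fixed. Therefore
\[
N\leq\frac{c}{\eps_1\eps_2^2}\int_{|v|\leq c\eps_1}\!\!dv\int_{|y|\leq c\eps_2}\frac{d^2y}{v^2+|y|^2}
\leq c\,\eps_2^{-2}\log(1/\eps_1)\,. \qedhere
\]
\end{proof}

\noindent
{\bf Remark.} Upon integration, (\ref{master}) becomes the functional of the initial data $z,w$ in \cite[Section 2.3]{BN}, up to an additive constant. Two ways of making it very negative suggest themselves. One can arrange $u=0$ on $\gamma$ and vary $z$. Or one can arrange $\int d\lambda\,\dot a\dot u\neq0$ and vary $w$. Sections \ref{sec3} and \ref{sec4} take these up in turn.

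\section{Strictly achronal geodesics}\label{sec3}

In Minkowski space no open set is causally disjoint from a complete null geodesic. In curved spacetimes the causal complement can have interior points that come arbitrarily close to $\gamma$. We show that sources placed there lower the null energy pointwise.

\subsection{Pointwise lowering of the null energy}\label{sec3.1}

Let $\Sigma$ be a local spacelike hypersurface through $o=\gamma(0)$. Coordinates $(v,y)\in\R\times\R^2$ on $\Sigma$, centered at $o$, are {\it adapted} if $g(k,\partial_v)=-1$ and $g(k,\partial_{y^A})=0$ at $o$. An achronal $\gamma$ is called {\it strictly achronal} if, for some choice of $o$, $\Sigma$ and adapted coordinates, there is a nonempty bounded open set $B\subset\R^3$ such that
\begin{equation}\label{strict}
(\eps^2v,\eps y)\notin J^+(\gamma)\cup J^-(\gamma)
\quad\mbox{for all $(v,y)\in B$ and all small $\eps>0$.}
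\end{equation}

\begin{theorem}\label{thm1}
Let $\gamma$ be strictly achronal, $m\geq0$, and $W$ Hadamard. There are an interval $I$ around $0$ and, for small $\eps$, Hadamard two-point functions $W_\eps$ such that
\begin{equation}
\cE_{W_\eps}\leq\cE_W\ \mbox{ on }\R\,,\qquad
\cE_{W_\eps}\leq\cE_W-\frac{c}{\eps^2\log(1/\eps)}\ \mbox{ on } I\,.
\end{equation}
In particular, the null energy on $\gamma$ is unbounded.
\end{theorem}

\begin{proof}
For small $\lambda$ the function $x\mapsto\sigma(\gamma(\lambda),x)$ is smooth near $o$. It vanishes at $o$, and its gradient there is $-\lambda k$. Taylor expansion on $\Sigma$ gives
\begin{equation}\label{lim1}
\eps^{-2}\sigma\big(\gamma(\lambda),(\eps^2v,\eps y)\big)\longrightarrow
s(\lambda;v,y):=\lambda v+\frac12\,y\cdot Q(\lambda)y\,,
\end{equation}
uniformly on $B$ and together with all $\lambda$ derivatives. The matrix $Q(\lambda)$ is smooth, and $Q(0)$ is positive definite because $\Sigma$ is spacelike.

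For fixed $y\neq0$, the derivative
\[
\partial_\lambda\,\frac{U(\gamma(\lambda),o)}{s(\lambda;v,y)}
\]
at $\lambda=0$ is a nonconstant affine function of $v$. It is thus nonzero at some point of $B$. Choose a ball $B'\subset B$ around this point and an interval $I$ around $0$, both so small that on $I\times B'$ one has $s\geq c$, while the derivative has a fixed sign and modulus at least $c$.

Let $f$ be the push-forward of a smooth probability density supported in $B'$ under $(v,y)\mapsto(\eps^2v,\eps y)$. On $\gamma(I)\times\supp f$ we have $\sigma\geq c\eps^2$, so (\ref{had}) is an ordinary function there. By (\ref{lim1}), its first term contributes at least $c\eps^{-2}$ in modulus to $\dot a$. The other two terms contribute $O(\log(1/\eps))$. Hence $|\dot a|\geq c\eps^{-2}$ on $I$.

By (\ref{strict}), $u$ vanishes on all of $\gamma$. Lemma \ref{data} with $z^2=1/2$, $w=0$ yields a Hadamard $W_\eps$ with
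\[
\cE_{W_\eps}-\cE_W=-\frac{\dot a^2}{2N}\quad\mbox{on }\R\,.
\]
Lemma \ref{var} gives $N\leq c\eps^{-2}\log(1/\eps)$, and the assertion follows.
\end{proof}

\noindent
{\bf Remarks.}

(i) Passing from $W$ to $W_\eps$ amounts to conditioning on an unsharp measurement of $\phi(f)$. That a spacelike separated measurement can be used to lower an energy density is familiar from the Reeh-Schlieder property and from Hotta's work \cite{Hotta}. The additional point here is that one measurement is spacelike to the entire geodesic and yet has an unbounded effect.

(ii) The scaling in (\ref{strict}) is that of Penrose's plane wave limit \cite{Pen}. This limit, and the van Vleck determinant appearing in Section \ref{sec4}, were used by Hollowood and Shore \cite{HS} to study vacuum polarization along light rays.

\subsection{Criteria for strict achronality}\label{sec3.2}

Strict achronality depends only on the conformal class of $g$. We first treat static spherical wormholes.

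\begin{proposition}\label{worm}
Let $g$ be conformal to $-dt^2+d\ell^2+r(\ell)^2g_{S^2}$ on $\R^2\times S^2$, with $\inf r>0$ and $Q_0:=\int_\R d\ell\,r^{-2}<\infty$. Then every radial null geodesic is strictly achronal.
\end{proposition}

\begin{proof}
We may take $\gamma$ to be $t=\ell$, $\vartheta=0$, where $\vartheta$ is the polar angle. It is achronal because $t-\ell$ increases strictly along future timelike curves. For $|b|\leq\inf r$ the function
\[
\Phi_b=\int_0^\ell\!d\ell'\sqrt{1-b^2/r(\ell')^2}+b\,\vartheta
\]
has Lipschitz constant one for the metric $d\ell^2+r^2g_{S^2}$. So $t-\Phi_b$ is nondecreasing along future causal curves. Moreover, $|\Phi_b-\ell-b\vartheta|\leq b^2Q_0$ everywhere, and hence $|t-\Phi_b|\leq b^2Q_0$ on $\gamma$. It follows that
\[
t-\ell\geq b\vartheta-2b^2Q_0\ \mbox{ on }J^+(\gamma)\,,\qquad
t-\ell\leq b\vartheta+2b^2Q_0\ \mbox{ on }J^-(\gamma)\,.
\]
For small $\vartheta$ choose $b=\pm\vartheta/(4Q_0)$. The points with $t=0$ and $|\ell|<\vartheta^2/(8Q_0)$ are then seen to be causally unrelated to $\gamma$. This gives (\ref{strict}), with $v$ proportional to $-\ell$ and $y$ normal coordinates on $S^2$.
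\end{proof}

{\bf Conformal completions.} A {\it completion along $\gamma$} is a globally hyperbolic spacetime $(\tilde M,\tilde g)$ with a smooth function $\Omega$, such that some causally convex open neighborhood $M_0\subset M$ of $\gamma$ is also a causally convex open subset of $\tilde M$, with $\Omega>0$ and $\tilde g=\Omega^2g$ on $M_0$. The model case is an extension across a smooth null infinity. If an achronal $\gamma$ has a past or future endpoint $p_-$ or $p_+$ in $\tilde M$, it remains achronal when the endpoints are added, since the chronological relation is open.

We recall a standard fact on cut points \cite[Chapter 9]{BEE}. Let $x\neq x'$ lie on a null geodesic that stays achronal beyond one of them. Then the geodesic is the only causal curve joining them, and they are not conjugate. By the limit curve theorem and the inverse function theorem, the null related pairs near $(x,x')$ form a smooth hypersurface, which is also smooth in each variable separately. The pairs on one side of it are chronologically related, and those on the other side are causally unrelated.

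\begin{proposition}\label{ends}
Let $\gamma$ be achronal, with endpoints $p_-$ and $p_+$ in a completion. Then $\gamma$ is strictly achronal, unless every transverse Jacobi field of $\tilde g$ that vanishes at $p_-$ also vanishes at $p_+$.
\end{proposition}

\begin{proof}
By the fact just recalled, the light cones of $p_-$ and $p_+$ are smooth near $o$, and both are orthogonal to $k$. In adapted coordinates near $o$,
\[
J^+(p_-)\cap\Sigma=\{v\geq q_-(y)+O(|y|^3)\}\,,\quad
J^-(p_+)\cap\Sigma=\{v\leq q_+(y)+O(|y|^3)\}\,,
\]
with quadratic forms $q_\pm$. As $p_-$ and $p_+$ are not chronologically related, $q_+\leq q_-$.

The difference $q_--q_+$ is a nonzero multiple of the difference of the null second fundamental forms of the two cones at $o$. Each of these forms is the logarithmic derivative of a Jacobi matrix vanishing at the vertex. So $q_+=q_-$ only in the excluded case. Otherwise the open set $\{q_+(y)<v<q_-(y)\}$ is nonempty, and any ball $B$ with closure in it satisfies (\ref{strict}).
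\end{proof}

\section{Geodesics that meet tidal curvature}\label{sec4}

In the case excluded from Proposition \ref{ends} the causal complement may be empty. We then place the source just to the future of $\gamma$ and use the cross term in (\ref{master}). Two facts are needed: the cross term detects tidal curvature, and the commutator function has a harmless tail.

\subsection{The cross term and the tail}\label{sec4.1}

Call a compact interval $I$ {\it short} if (\ref{had}) is valid on a neighborhood of $\gamma(I)$. Write $U(\lambda,\lambda')$ for $U(\gamma(\lambda),\gamma(\lambda'))$. For real smooth $\rho$ supported in the interior of $I$, define
\begin{equation}
\cH\rho(\lambda):={\rm pv}\!\int\! d\lambda'\,\frac{U(\lambda,\lambda')}{\lambda-\lambda'}\,\rho(\lambda')\,,\qquad
D[\rho]:=\int\! d\lambda\,\dot\rho\;\partial_\lambda(\cH\rho)\,.
\end{equation}

\begin{lemma}\label{rigid}
If $D[\rho]=0$ for all short $I$ and all such $\rho$, then $\tr\cR$ and $\tr\cR^2$ are constant along $\gamma$.
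\end{lemma}

\begin{proof}
The function $s(\lambda,\lambda')=(U(\lambda,\lambda')-1)/(\lambda-\lambda')$ is smooth and antisymmetric. The operator $\cH$ is the sum of the integral operator with kernel $s$ and a multiple of the Hilbert transform. The latter is antisymmetric and commutes with $\partial_\lambda$, so it drops out of $D$. This leaves
\[
D[\rho]=-\frac12\int\! d\lambda\,d\lambda'\,\rho(\lambda)\rho(\lambda')\,
(\partial_\lambda^2-\partial_{\lambda'}^2)s(\lambda,\lambda')\,.
\]
The kernel is symmetric, so by polarization it vanishes on $I\times I$. In the variables $\tau=\lambda-\lambda'$ and $\bar\lambda=(\lambda+\lambda')/2$ this reads $\partial_\tau\partial_{\bar\lambda}s=0$. Since $s=0$ at $\tau=0$, we get $\partial_{\bar\lambda}s=0$. Thus $U$ depends only on $\tau$ near the diagonal.

Along a null geodesic $U^{-2}=\det(A/\tau)$, where $A$ is the Jacobi matrix with $A(\lambda')=0$, $\dot A(\lambda')=1$; see e.g.~\cite{VisserVV}. The Jacobi equation gives
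\[
\frac{A}{\tau}=1-\frac{\tau^2}{6}\cR-\frac{\tau^3}{12}\dot\cR
+\tau^4\Big(\frac{\cR^2}{120}-\frac{\ddot\cR}{40}\Big)+O(\tau^5)\,,
\]
with coefficients evaluated at $\lambda'$. Hence
\[
\log U=\frac{\tau^2}{12}\tr\cR+\frac{\tau^3}{24}\tr\dot\cR
+\tau^4\Big(\frac{\tr\ddot\cR}{80}+\frac{\tr\cR^2}{360}\Big)+O(\tau^5)\,.
\]
The coefficients must be independent of $\lambda'$. The first one shows that $\tr\cR$ is constant, and the third then shows the same for $\tr\cR^2$.
\end{proof}

We say that $\gamma$ {\it issues from a regular infinity} if it has a past endpoint $p_-$ in a completion, and $\Omega^{-2}(m^2-R/6)$ extends smoothly to $\tilde M$. Here $R$ is the scalar curvature of $g$. For $m=0$ this covers a smooth past null infinity near which $R=O(\Omega^2)$.

\begin{lemma}\label{tail}
Let $\gamma$ be achronal and issue from a regular infinity.
\begin{itemize}
\item[(a)] $\cR(\lambda)\to0$ as $\lambda\to-\infty$.
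\item[(b)] Let $\lambda_1\in\R$ and let $K\subset(\lambda_1,\infty)$ be compact. There is a neighborhood $O$ of $\gamma(K)$ such that
\begin{equation}
\sup_{x'\in O\cap I^+(\gamma(\lambda_1))}\ \int_{-\infty}^{\lambda_1}\!d\lambda\,
\big[\partial_\lambda\Delta(\gamma(\lambda),x')\big]^2<\infty\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) An affine parameter for $\tilde g$ is given by $d\tilde\lambda=\Omega^2d\lambda$, and it is finite at $p_-$. Completeness of $\gamma$ forces $\Omega(p_-)=0$. Jacobi matrices are related by $\tilde A=\Omega A$, which gives
\[
\cR=\Omega^4\tilde\cR+\Omega^3\,\partial_{\tilde\lambda}^2\Omega\longrightarrow0\,.
\]

(b) On $M_0\times M_0$ one has $\Delta(x,x')=\Omega(x)\Omega(x')\tilde\Delta(x,x')$, where $\tilde\Delta$ is the commutator function of the operator
\[
-\tilde\Box+\tilde R/6+\Omega^{-2}(m^2-R/6)\,.
\]
By assumption this operator has smooth coefficients on $\tilde M$. Away from the diagonal, $\tilde\Delta$ is a Lagrangian distribution associated with the relation of being joined by a null geodesic \cite[Section 6.5]{DH}. Its symbol is an asymptotic sum of terms of integer homogeneity, as it is for nearby points by (\ref{had}).

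Let $x$ lie on the compact segment from $p_-$ to $\gamma(\lambda_1)$, and let $x'\in\gamma(K)$. By Section \ref{sec3.2}, the null related pairs near $(x,x')$ form a smooth hypersurface $\{\varsigma=0\}$, with $\varsigma<0$ on the chronological side. So $\tilde\Delta$ is conormal to this hypersurface. Up to a remainder of any prescribed differentiability, it is a finite combination, with smooth coefficients, of derivatives of $\delta(\varsigma)$, principal values of negative powers of $\varsigma$, and terms $\varsigma^j\theta(-\varsigma)$ and $\varsigma^j\log|\varsigma|$. Since $\tilde\Delta$ vanishes for $\varsigma>0$, the principal values and the logarithms are absent. Hence the restriction of $\tilde\Delta$ to $\varsigma<0$ has bounded first derivatives up to $\varsigma=0$.

Cover the compact set of pairs $(x,x')$ by finitely many such neighborhoods, and choose $O$ accordingly. If $x'\in I^+(\gamma(\lambda_1))$, then $x'\in I^+(\gamma(\lambda))$ for all $\lambda\leq\lambda_1$. So $F=\Delta(\gamma(\cdot),x')$ has a $\tilde\lambda$ derivative that is bounded uniformly in $x'\in O\cap I^+(\gamma(\lambda_1))$. Finally,
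\begin{equation}\label{conf}
\int\! d\lambda\,(\partial_\lambda F)^2=\int\! d\tilde\lambda\,\Omega^2(\partial_{\tilde\lambda}F)^2\,,
\end{equation}
and the second integral extends over a bounded interval.
\end{proof}

\subsection{Unboundedness under the generic condition}\label{sec4.2}

\begin{theorem}\label{thm2}
Let $\gamma$ be a complete achronal null geodesic that issues from a regular infinity. If $\cR\not\equiv0$, the null energy on $\gamma$ is unbounded. More precisely, for every Hadamard $W$ and all small $\eps$ one can achieve (\ref{unb}) with $L=c\,\eps^{-2}/\log(1/\eps)$.
\end{theorem}

\begin{proof}
By Lemma \ref{tail}(a), $\tr\cR^2$ is not constant. Lemma \ref{rigid} provides a short interval $I=[\lambda_1,\lambda_2]$ and a function $\rho$, supported in its interior, with $D[\rho]\neq0$.
\smallskip

{\it Step 1: the source.} Let $n$ be a parallel spacelike vector along $\gamma$, orthogonal to $e_1,e_2$, with $g(n,k)=-1$. Introduce coordinates near $\gamma(I)$ by
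\[
x(\lambda',v,y)=\exp_{\gamma(\lambda')}\big(v\,n+y^Ae_A\big)\,.
\]
The hypersurfaces of constant $\lambda'$ are spacelike near $\gamma$. Choose a smooth $F(v,y)\geq0$ supported in $1<v<2$, $|y|<1$, with $\int dv\,d^2y\,F/v=8\pi^2$. Let $f$ be the push-forward of $\rho(\lambda')F(v,y)\,d\lambda'\,dv\,d^2y$ under
\[
(\lambda',v,y)\mapsto x(\lambda',\eps^3v,\eps^2y)\,.
\]
The map $f\mapsto W(f,f)^{1/2}$ is a seminorm. Applying Lemma \ref{var} on each hypersurface of constant $\lambda'$ and integrating gives
\begin{equation}\label{N2}
N\leq c\,\eps^{-4}\log(1/\eps)\,.
\end{equation}

{\it Step 2: the mode on $I$.} The gradient of $\sigma(\gamma(\lambda),\cdot)$ at $\gamma(\lambda')$ is $(\lambda'-\lambda)k$. Therefore
\begin{equation}\label{lim2}
\eps^{-3}\sigma\big(\gamma(\lambda),x(\lambda',\eps^3v,\eps^2y)\big)=(\lambda-\lambda')\,v+O(\eps)\,,
\end{equation}
with all derivatives in $\lambda,\lambda'\in I$, uniformly on $\supp F$. For small $\eps$, the support of $f$ thus lies in $I^+(\gamma(\lambda_1))$ and is spacelike to $\gamma(\lambda_2)$. By achronality it does not meet $J^-(\gamma)$. Consequently $\sigma_+=\sigma-i0$ on $\gamma(I)\times\supp f$.

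The $\lambda'$ derivative of (\ref{lim2}) is at most $-1/2$. For fixed $\lambda,v,y$ we may therefore use the left hand side of (\ref{lim2}) as integration variable in place of $\lambda'$. The distributions in (\ref{had}) are then paired with test functions that converge in $C_c^\infty$ as $\eps\to0$, together with their $\lambda$ derivatives. The logarithmic and smooth terms contribute $O(\log(1/\eps))$ to $W(\gamma(\lambda),f)$ in $C^1(I)$. From the first term and the normalization of $F$ we get
\[
\eps^3\,W(\gamma(\lambda),f)\longrightarrow
\int\! d\lambda'\,\frac{U(\lambda,\lambda')\rho(\lambda')}{\lambda-\lambda'-i0}=\cH\rho+i\pi\rho
\quad\mbox{in }C^1(I)\,.
\]
In the notation (\ref{auN}) this says $\eps^3a\to\cH\rho$ and $\eps^3u\to2\pi\rho$. Hence
\begin{equation}\label{DJ}
\eps^6\!\int_I\! d\lambda\,\dot a\dot u\to D_0:=2\pi D[\rho]\neq0\,,\qquad
\eps^6\!\int_I\! d\lambda\,\dot u^2\to J_0:=4\pi^2\!\int\! d\lambda\,\dot\rho^2>0\,.
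\end{equation}

{\it Step 3: the commutator outside $I$.} Let $\lambda\geq\lambda_2$. The point $\gamma(\lambda)$ is not in $J^+(\supp f)$, by Step 2. It is not in $J^-(\supp f)$ either, since otherwise $\gamma(\lambda_2)$ would be. So $u$ vanishes there. For $\lambda\leq\lambda_1$ we apply Lemma \ref{tail}(b) with $K=\supp\rho$. As the total variation of $f$ is independent of $\eps$, Minkowski's inequality gives
\begin{equation}\label{out}
\int_{\R\setminus I}\!d\lambda\,\dot u^2\leq c\,.
\end{equation}

{\it Step 4: choice of the initial data.} Take $w=-D_0/J_0$, which is the minimizing value at $z=1$. The expression
\[
-c_0:=2zwD_0+\Big(w^2+\frac{1-z^2}{4z^2}\Big)J_0
\]
equals $-D_0^2/J_0$ at $z=1$. We can therefore fix $z<1$, independent of $\eps$, with $c_0>0$. Let $W'$ be given by Lemma \ref{data}. On $I$ we drop the negative first term of (\ref{master}). Outside $I$ we use it to absorb the state dependent function $\dot a$:
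\[
-(1-z^2)\,\dot a^2+2zw\,\dot a\dot u\leq\frac{z^2w^2}{1-z^2}\,\dot u^2\,.
\]
This produces an integrable majorant $e$ of $\cE_{W'}-\cE_W$. By (\ref{DJ}) and (\ref{out}),
\[
\int_\R\! d\lambda\,e\leq\frac1N\Big[-\big(c_0+o(1)\big)\eps^{-6}+c\Big]\,.
\]
Together with (\ref{N2}) this proves the theorem.
\end{proof}

\begin{corollary}\label{bump}
Let $m=0$ and $g=\Theta^2\eta$ on $\R^4$, where $\eta$ is the Minkowski metric and $\Theta>0$ is smooth and equal to one outside a compact set. On every null geodesic along which $\Theta\not\equiv1$, the infimum of $\cA[W]$ over Hadamard states is $-\infty$.
\end{corollary}

\begin{proof}
All null geodesics are complete and achronal. The Einstein cylinder is a completion, and $R$ has compact support. The tidal matrix is $-\ddot\Theta/\Theta$ times the identity, so it does not vanish identically. Theorem \ref{thm2} applies, and it remains to find one state with a finite integral.

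On the cylinder, the operator in the proof of Lemma \ref{tail} is the conformal wave operator plus a compactly supported potential. Let $\tilde W$ be the two-point function that agrees with the conformal vacuum $\tilde W_0$ before the support of this potential. It is Hadamard, because the Hadamard property propagates \cite{KW,Rad}. Near each endpoint of $\gamma$ the difference $\tilde W-\tilde W_0$ is smooth, and $(\Omega\otimes\Omega)\tilde W_0$ is the Minkowski vacuum, whose null energy is zero. By (\ref{diff}) and the change of variable in (\ref{conf}), the null energy of $W=(\Omega\otimes\Omega)\tilde W$ is integrable.
\end{proof}

\noindent
{\bf Remarks.}

(i) The function $\Theta-1$ may be arbitrarily small in every $C^k$ norm. Weak curvature does not restore the bound.

(ii) Completions enter the proof of Theorem \ref{thm2} only through Lemma \ref{tail}. The conclusion holds for any mass on any achronal geodesic for which Lemma \ref{tail}(b) is valid and the eigenvalues of $\cR$ are not both constant.

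(iii) Under the null convergence condition, a complete null geodesic with $\cR\not\equiv0$ has conjugate points and is not achronal \cite[Proposition 4.4.5]{HE}. So there is no conflict with \cite{KO}.

\section{A soluble wormhole model}\label{sec5}

The preceding constructions concern one geodesic at a time, and they allow the new integral to be $-\infty$. One might hope to save (\ref{ganec}) by admitting only convergent integrals, or by averaging over a light front. We show that neither helps in the setting for which the bound was proposed. Let
\begin{equation}\label{model}
g=-dt^2+d\ell^2+r(\ell)^2g_{S^2}\,,\qquad m>0\,,
\end{equation}
where $r>0$ is smooth and $dr/d\ell=\pm1$ for large $\pm\ell$. Both ends are flat, and the throat can be as wide as one likes. We consider the front $t=\ell$, whose generators have affine parameter $\lambda=\ell$.

\subsection{The ground state}\label{sec5.1}

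Let $\Sigma=\R\times S^2$ be the spatial section and $h=-\nabla^2+m^2$. The ground state $W$ is the kernel of $\frac12h^{-1/2}\exp\{-i(t-t')h^{1/2}\}$. It is Hadamard \cite{SV}.

\begin{lemma}\label{ground}
In the ground state, $\cE_W(\lambda)=O(\lambda^{-4})$ as $|\lambda|\to\infty$.
\end{lemma}

\begin{proof}
Let $G$ be the Green's function of $-\partial_\tau^2+h$ on the Riemannian manifold $\R\times\Sigma$, and let $G_0$ be its counterpart on $\R^4$. Both are positive, and their integrals over one argument are at most $m^{-2}$. For large $|\ell|$, the ball of radius $d=|\ell|/2$ around a point $X_0$ with coordinate $\ell$ is Euclidean.

Let $|X-X_0|\leq2$ and $|X'-X_0|=d/2$. Both $G(X,\cdot)$ and $G_0(X,\cdot)$ are subharmonic on the ball of radius $d/4$ around $X'$. By the mean value inequality they are at most $c\,d^{-4}$ at $X'$. Their difference solves the homogeneous elliptic equation in each argument. The maximum principle and interior estimates then bound $G-G_0$ and its second derivatives by $c\,d^{-4}$ near $(X_0,X_0)$.

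Let $W_0$ be the Minkowski vacuum. At equal times, $W-W_0$ coincides with $G-G_0$, its first time derivatives vanish, and $\partial_t\partial_{t'}(W-W_0)=h(W-W_0)$. Since $W_0$ has zero null energy, the claim follows from local covariance and (\ref{diff}).
\end{proof}

\subsection{Violation on an entire light front}\label{sec5.2}

\begin{theorem}\label{thm3}
On the spacetime (\ref{model}) there is, for every $L>0$, a pure, spherically symmetric, quasifree Hadamard state $W'$ such that on every generator of the front $t=\ell$
\begin{equation}
\int_\R\! d\lambda\,|\cE_{W'}|<\infty\,,\qquad \int_\R\! d\lambda\,\cE_{W'}\leq-L\,.
\end{equation}
\end{theorem}

\begin{proof}
Spherically symmetric solutions have the form $\psi(t,\ell)/(\sqrt{4\pi}\,r)$, where
\[
\big(\partial_t^2-\partial_\ell^2+P+m^2\big)\psi=0\,,\qquad P:=r^{-1}\,d^2r/d\ell^2\in C_c^\infty(\R)\,.
\]
For $\kappa>0$ let $e^{i\kappa\ell}\mu_\kappa(\ell)$ be the Jost solution of $-\partial_\ell^2+P$ with eigenvalue $\kappa^2$. It is determined by the Volterra equation
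\[
\mu_\kappa(\ell)=1+\int_\ell^\infty\!ds\,\frac{e^{2i\kappa(s-\ell)}-1}{2i\kappa}\,P(s)\mu_\kappa(s)\,.
\]
Iteration gives $\mu_\kappa=1+O(1/\kappa)$, uniformly in $\ell$. Inserting this into $\partial_\ell\mu_\kappa=-\int_\ell^\infty ds\,e^{2i\kappa(s-\ell)}P\mu_\kappa$ and integrating the leading term by parts gives $\partial_\ell\mu_\kappa=O(1/\kappa)$, again uniformly.

Fix $\Lambda>0$. With $\omega=\sqrt{\kappa^2+m^2}$, define the smooth positive frequency solution
\begin{equation}
\psi(t,\ell)=\int_{\kappa_0}^{e^\Lambda\kappa_0}\frac{d\kappa}{\kappa}\,e^{-i\omega t+i\kappa\ell}\,\mu_\kappa(\ell)\,.
\end{equation}
The Jost solution times the transmission coefficient ${\sf t}(\kappa)=1+O(1/\kappa)$ is the normalized scattering solution \cite{DT}. By the corresponding Plancherel formula, the squared Klein-Gordon norm of $\psi$ is
\[
\|\psi\|^2=4\pi\int_{\kappa_0}^{e^\Lambda\kappa_0}\!d\kappa\,\frac{\omega}{\kappa^2|{\sf t}(\kappa)|^2}
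\longrightarrow4\pi\Lambda\qquad(\kappa_0\to\infty)\,.
\]
The ground state is the sum of $S_n\otimes S_n^*$ over an orthonormal basis of positive frequency solutions. Hence $S=\psi/(\sqrt{4\pi}\,r\|\psi\|)$ is a mode of $W$.

On the front,
\[
\psi(\lambda,\lambda)=\int_{\kappa_0}^{e^\Lambda\kappa_0}\frac{d\kappa}{\kappa}\,
e^{-i(\omega-\kappa)\lambda}\mu_\kappa(\lambda)\,,\qquad \omega-\kappa=O(1/\kappa)\,.
\]
As $\kappa_0\to\infty$, this function stays uniformly bounded and tends pointwise to $\Lambda$, while its derivative tends to zero uniformly. Both $1/r$ and $\dot r/r^2$ are square integrable. By dominated convergence,
\[
\dot S\longrightarrow-\frac{\sqrt\Lambda}{4\pi}\,\frac{\dot r}{r^2}\quad\mbox{in }L^2(\R)\,.
\]
The limit is real. So $c_1$ and $c_2$ in (\ref{sle}) tend to the same number, and the infimum in (\ref{sle}) tends to
\begin{equation}\label{gain}
-\frac{\Lambda}{16\pi^2}\int_\R\! d\lambda\,\frac{\dot r^2}{r^4}\,.
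\end{equation}
Choose first $\Lambda$ large, then $\kappa_0$ large, and then $\alpha,\beta$ nearly minimizing. The state $W'$ of Lemma \ref{replace} arises from the ground state by a Bogoliubov transformation of one spherically symmetric mode. It is therefore pure and spherically symmetric. The difference $\cE_{W'}-\cE_W$ is integrable, with arbitrarily negative integral. Lemma \ref{ground} completes the proof.
\end{proof}

\noindent
{\bf Remarks.}

(i) The mechanism is visible in (\ref{gain}). A high frequency wave traveling with the front is nearly constant along it, apart from the factor $1/r$. Its null energy is then proportional to the square of its amplitude. Each logarithmic frequency band carries the same vacuum variance of this amplitude, and squeezing removes it.

(ii) The limit $|c_2|/c_1\to1$ is the degenerate end of the SLE formula (\ref{sle}), where the whole zero-point contribution of the mode can be extracted. For the energy density averaged in time, the regime relevant at high frequency is the opposite one, $c_2/c_1\to0$ \cite{Olb,BN}.

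\section{Conclusions}

The minimization that selects States of Low Energy in cosmology has no finite minimum along the achronal null geodesics considered here. In particular, Yurtsever's generalized ANEC is false for the minimally coupled scalar field, both in static wormholes and arbitrarily close to Minkowski space. The argument of \cite{Yu} against macroscopic wormholes thus lacks its premise. The constraints derived from timelike averages \cite{FordR} are unaffected.

Two cases remain undecided. One is that of a massive field on the completely refocusing geodesics excluded from Proposition \ref{ends}, for which the tail estimate of Lemma \ref{tail}(b) is missing. The other is the converse of Theorem \ref{thm2}. We have shown that $\cR\equiv0$ is necessary for a lower bound, but not that it is sufficient.

Large violations require frequencies that grow without limit, and we have not included the backreaction of these states. A replacement for (\ref{ganec}) will have to restrict the states, for instance by a cutoff or by self-consistency as in \cite{FW,GO}, or else average across the light front as well as along it.

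\end{document}
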